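\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title[Massey products and Hecke's theta series]{Universal triple Massey products and Hecke's indefinite theta series via Fourier expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using homological mirror symmetry, Pasol and Polishchuk proved that the coefficients of universal triple Massey products between line bundles on elliptic curves are Hecke's indefinite theta series, and that every such series is obtained. We derive both theorems directly from the definition of the product by comparing Fourier coefficients.
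\end{abstract}

\maketitle

\section*{Introduction}

A triple Massey product compares two reasons for which a product of three cohomology classes vanishes. On an elliptic curve one can apply it to sections of two line bundles $L_1$, $L_2$ and classes in $H^1(L^{-1})$, where $L$ is a third line bundle. The coefficients of the result in a basis of theta functions depend on the modulus of the curve. Polishchuk \cite{P1} found examples in which they are the indefinite theta series of Hecke \cite{He}. Pasol and Polishchuk \cite{PP} then proved that every coefficient of a universal product of this type is an indefinite theta series, and that every such series is a sum of coefficients. We give short proofs of both results (Theorems \ref{thm1} and \ref{thm2}). The second comes out in a slightly sharper form: one coefficient is enough.

The proof in \cite{PP}, which is the only one we know of, transfers the product to the Fukaya category of a torus by the $A_\infty$-equivalence of \cite{PZ} and \cite{P4}. There it is evaluated by the polygon counts of \cite{P1}. This requires the parameters to be generic, and a continuity argument with universal extensions is needed to reach the remaining ones. The converse is deduced from an analysis of the linear equations for universal products and of several auxiliary lattices. We use none of these steps. Our only tools are Serre duality, the standard basis of theta functions, and Fourier series.

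The main observation is that, in a line bundle of negative degree, the equation $\dbar t=\omega$ is solved by integrating each Fourier coefficient once. If $H^1(L^{-1})$ is represented by forms supported in thin annuli, these integrals are partial sums of theta series. The two terms in the definition of the Massey product then become the same series over the lattice points of a half-plane, summed by rows in one term and by columns in the other. The product is defined exactly when all complete rows and columns sum to zero. In that case the difference of the two iterated sums is a sum over one quadrant minus a sum over the opposite quadrant, which is an indefinite theta series. For the converse we write down the required product by a formula.

Several ingredients come from earlier work. Fourier expansion of the Dolbeault complex along a circle is used in \cite{AP} and \cite{P3}, and \cite{P3} and \cite{P4} compute certain triple products with harmonic forms. Our representatives are smooth versions of the delta-function one-forms from which Kajiura \cite{Ka1}, \cite{Ka2}, following Kontsevich and Soibelman \cite{KS}, recovers Fukaya products by homological perturbation. The link between double products and sums along rows and columns is in \cite{P1} and \cite{PP}, and Lemma \ref{lines-lem} is from \cite{P2}. The form and the function in Theorem \ref{thm1} are those of \cite{PP}, as is the idea of rescaling by a sufficiently divisible integer in the proof of Theorem \ref{thm2}.

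\medskip
\noindent{\it Notation.} We write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$ and $q^x=\ee(\tau x)$, where $\tau$ is in the upper half-plane. The letters $i,j,k,l$ are indices. Functions on $\Z/n\Z$ are regarded as periodic functions on $\Z$.

\section{Definitions and results}

\subsection{Indefinite theta series}

Consider a quadratic form
$$Q(\bx)=a_1x_1^2+2bx_1x_2+a_2x_2^2,\qquad a_1,a_2,b\in\Q_{>0},\quad b^2>a_1a_2 .$$
It is preserved by the reflections
$$A\bx=\Bigl(-x_1-\frac{2b}{a_1}x_2,\ x_2\Bigr),\qquad
B\bx=\Bigl(x_1,\ -x_2-\frac{2b}{a_2}x_1\Bigr).$$
A function $f:\Q^2\to\C$ is {\it doubly periodic} if, for some integer $n>0$, it is supported on $\frac1n\Z^2$ and invariant under translation by $n\Z^2$. For such a function put
$$\Theta_{Q,f}=\sum_{x_1\ge0,\ x_2\ge0}f(\bx)q^{Q(\bx)/2}-\sum_{x_1<0,\ x_2<0}f(\bx)q^{Q(\bx)/2}.$$
Both sums converge absolutely, because $Q(\bx)\ge a_1x_1^2+a_2x_2^2$ on the two quadrants. Since $a_1,a_2>0$, so does the sum of $fq^{Q/2}$ over any horizontal or vertical line.

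\begin{defi}
The pair $(Q,f)$ is {\it admissible} if $f$ is doubly periodic and $f\circ A=f\circ B=-f$. In this case $\Theta_{Q,f}$ is called an {\it indefinite theta series}.
\end{defi}

This is the definition used in \cite{PP}. The name is justified by the main theorem of \cite{P2}: the series for which $Q/2$ is integral on the support of $f$ span the same space of modular forms of weight $1$ as Hecke's original series. That theorem plays no part in our proofs.

\begin{lem}\label{lines-lem}
Let $f$ be doubly periodic. Then $(Q,f)$ is admissible if and only if, for all $\tau$, the sum of $fq^{Q/2}$ over every horizontal and every vertical line is zero.
\end{lem}

\begin{proof}
The sum over a horizontal line is a convergent Laurent series in a root of $q$. The level sets of $Q$ on this line are the orbits $\{\bx,A\bx\}$. So the series vanishes identically if and only if $f(\bx)+f(A\bx)=0$ at all points of the line. The same argument applies to vertical lines and $B$.
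\end{proof}

\subsection{Line bundles and their cohomology}

Let $E=\C/(\Z+\Z\tau)$. For $N\in\Z$ and $r,s\in\Q$, the line bundle $L(N)[r,s]$ of degree $N$ on $E$ has as sections the functions satisfying
\begin{equation}\label{section-eq}
\psi(z+1)=\psi(z),\qquad \psi(z+\tau)=q^{-N/2-r}\,\ee(-Nz-s)\,\psi(z).
\end{equation}
The parameters $N,r,s$ add under tensor product. To a bundle $M=L(N)[r,s]$ with $N\ne0$ we attach the monomials
\begin{equation}\label{mu-eq}
\mu^M_m(z)=q^{(m+r)^2/(2N)}\,\ee(mz+ms/N),\qquad m\in\Z.
\end{equation}
They satisfy
\begin{equation}\label{shift-eq}
\mu^M_m(z+\tau)=q^{-N/2-r}\,\ee(-Nz-s)\,\mu^M_{m+N}(z),\qquad
\mu^{M^{-1}}_{-m}=1/\mu^M_m .
\end{equation}
If $N>0$, the theta functions
$$\theta^M_m=\sum_{n\in m+N\Z}\mu^M_n,\qquad m\in\Z/N\Z,$$
form a basis of $H^0(M)$. If $N<0$, then $H^0(M)=0$, and Serre duality says that
$$\langle\omega,\theta\rangle=\int_E\theta\,dz\wedge\omega$$
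is a perfect pairing between the Dolbeault group $H^1(M)$ and $H^0(M^{-1})$. We denote by $(g^M_m)$ the basis of $H^1(M)$ dual to $(\theta^{M^{-1}}_{-m})$.

These are the bases in which the theorems of \cite{PP} are stated; there $\theta^M_m$ is called $F_{N,m}[r,s]$. The constant in the Serre pairing is left implicit in \cite{PP}. Changing it multiplies all the Massey products below by one nonzero number.

\subsection{Universal Massey products}\label{MP-sec}

Fix vectors $\bv,\bw\in\Q^2$ and positive integers $d_1,d_2,d$ such that
\begin{equation}\label{deg-eq}
d>d_1,\qquad d>d_2,\qquad d_0:=d_1+d_2-d>0.
\end{equation}
Put
\begin{gather*}
L_1=L(d_1)[d_1v_1,d_1w_1],\qquad L_2=L(d_2)[-d_2v_2,-d_2w_2],\\
L_0=L(d_0)[0,0],\qquad L=L_1\otimes L_2\otimes L_0^{-1},
\end{gather*}
so that $L$ has degree $d$. We abbreviate $\theta^{L_a}_m$ to $\theta^a_m$ and $g_j^{L^{-1}}$ to $g_j$. Let $\bc=(c_{ijk})$ be a complex-valued function on $\Z/d_1\Z\times\Z/d\Z\times\Z/d_2\Z$, and let $\wt g_j$ be $(0,1)$-forms representing the classes $g_j$.

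\begin{defi}
The function $\bc$ is a {\it Massey system} on $E$ if there are smooth sections $t_k$ of $L_1\otimes L^{-1}$ and $u_i$ of $L^{-1}\otimes L_2$ such that
\begin{equation}\label{tu-eq}
\dbar t_k=\sum_{i,j}c_{ijk}\,\theta^1_i\,\wt g_j,\qquad
\dbar u_i=\sum_{j,k}c_{ijk}\,\wt g_j\,\theta^2_k
\end{equation}
for all $k$ and $i$. Its {\it Massey product} $MP(\bc)\in H^0(L_0)$ and the {\it coefficients} $MP(\bc)_l$ are defined by
\begin{equation}\label{MP-eq}
MP(\bc)=\sum_kt_k\theta^2_k-\sum_i\theta^1_iu_i=\sum_{l}MP(\bc)_l\,\theta^0_l .
\end{equation}
The sums here run over residue classes. We call $\bc$ a {\it universal} Massey system if it is a Massey system for every $\tau$.
\end{defi}

The sections $t_k$ and $u_i$ are unique, since their bundles have negative degree. The section \eqref{MP-eq} is holomorphic because its two terms have the same $\dbar$. Replacing $\wt g_j$ by $\wt g_j+\dbar\sigma_j$ adds $\sum c_{ijk}\theta^1_i\sigma_j\theta^2_k$ to both terms, so we may choose the representatives freely.

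\subsection{Statement of the results}

Define a quadratic form by
\begin{equation}\label{Q-eq}
Q_\bd(\bx)=d_1x_1^2+d_2x_2^2-\frac{(d_1x_1-d_2x_2)^2}{d},
\end{equation}
and let $\bx\cdot\by$ be the symmetric bilinear form with $\bx\cdot\bx=Q_\bd(\bx)$. The coefficients of $Q_\bd$ are $a_1=d_1(d-d_1)/d$, $a_2=d_2(d-d_2)/d$ and $b=d_1d_2/d$. They are positive, and $b^2-a_1a_2=d_0d_1d_2/d>0$. Put $\bd=(d_1,-d,d_2)$ and, for $l\in\Z$,
$$\phi(\bx)=(d_1x_1,\ d_2x_2-d_1x_1,\ -d_2x_2),\qquad
\phi_l(\bx)=\phi(\bx)+\frac{l}{d_0}\,\bd .$$
The map $\phi_l$ is a bijection from $\Q^2$ to the plane $i+j+k=l$ in $\Q^3$. Extend $\bc$ by zero from $\Z^3$ to $\Q^3$ and set
\begin{equation}\label{f-eq}
f_{\bc,l}(\bx)=c_{\phi_l(\bx-\bv)}\;\ee\bigl((\bx-\bv)\cdot\bw\bigr).
\end{equation}
This function is doubly periodic, because $\bc$ is periodic and $\bv,\bw$ are rational. It depends only on $l$ modulo $d_0$, because $\bd$ is a period of $\bc$.

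\begin{thm}\label{thm1}
The function $\bc$ is a universal Massey system if and only if all the pairs $(Q_\bd,f_{\bc,l})$ are admissible. In that case, for every $l\in\Z/d_0\Z$,
$$MP(\bc)_l=\Theta_{Q_\bd,f_{\bc,l}}.$$
\end{thm}

\begin{thm}\label{thm2}
For every admissible pair $(Q,f)$ there are positive integers $d_1,d_2,d$ satisfying \eqref{deg-eq}, and a universal Massey system $\bc$ for
$$L_1=L(d_1)[0,0],\qquad L_2=L(d_2)[0,0],\qquad L=L(d)[0,0],$$
such that
$$\Theta_{Q,f}=\sum_{l\in\Z/d_0\Z}MP(\bc)_l .$$
Moreover, $\Theta_{Q,f}=MP(h\bc)_0$, where $h=\gcd(d_1,d_2,d)$.
\end{thm}

In the arXiv version of \cite{PP} the second bundle in this theorem is printed with degree $-d_2$. This is a misprint: the definitions and the proof there use degree $d_2$.

\section{Calculations}

Until section \ref{pf1-sec} the modulus $\tau$ is fixed. We use the real coordinates $\xi,\eta$ given by $z=\xi+\tau\eta$.

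\subsection{Fourier expansions}

The form $\dbar\eta$ is a nonzero constant multiple of $d\bar z$. Since $\dbar z=0$, we have $\dbar\xi=-\tau\dbar\eta$. Therefore, for a smooth function $\varphi$,
\begin{equation}\label{dbar-eq}
\dbar\varphi=(\partial_\eta\varphi-\tau\partial_\xi\varphi)\,\dbar\eta,
\qquad\text{and also}\qquad dz\wedge\dbar\eta=d\xi\wedge d\eta .
\end{equation}
Let $\psi$ be a smooth section of a bundle $M=L(N)[r,s]$ with $N\neq0$. For $p\in\Z$ put
$$\wh\psi_p(\eta)=\int_0^1(\psi/\mu^M_p)(\xi+\tau\eta)\,d\xi,\qquad
[\psi]_p=\wh\psi_p(\eta)\,\mu^M_p .$$
On a circle $\eta=\mathrm{const}$, the function $[\psi]_p$ is the term of the Fourier series of $\psi$ that is proportional to $\ee(p\xi)$.

\begin{lem}\label{fourier-lem}
Suppose that $N<0$.

{\rm(i)} We have $\langle\psi\,\dbar\eta,\theta^{M^{-1}}_{-p}\rangle=\int_\R\wh\psi_p$. Hence $\psi\,\dbar\eta$ is $\dbar$-exact if and only if $\int_\R\wh\psi_p=0$ for all $p$.

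{\rm(ii)} If $t$ is a smooth section of $M$ with $\dbar t=\psi\,\dbar\eta$, then $\wh t_p(\eta)=\int_{-\infty}^\eta\wh\psi_p$.
\end{lem}

\begin{proof}
By \eqref{section-eq}, the function $|\psi|\,|q|^{N\eta^2/2+r\eta}$ descends to $E$, so it is bounded. Also $|\mu^M_p|$ is a constant multiple of $|q|^{p\eta}$. As $N<0$, it follows that $\wh\psi_p(\eta)=O(e^{-\varepsilon\eta^2})$ for some $\varepsilon>0$. The same is true of $\wh t_p$.

(i) By \eqref{section-eq} and \eqref{shift-eq},
$$\psi(z)\,\theta^{M^{-1}}_{-p}(z)=\sum_{n\in\Z}(\psi/\mu^M_{p+nN})(z)=\sum_{n\in\Z}(\psi/\mu^M_p)(z+n\tau).$$
Integrating over $0\le\xi,\eta\le1$ gives the formula. The criterion for exactness is Serre duality.

(ii) Apply \eqref{dbar-eq} to $\varphi=t/\mu_p^M$ and integrate over $\xi$. This shows that the derivative of $\wh t_p$ is $\wh\psi_p$, and we know that $\wh t_p$ tends to zero at $-\infty$.
\end{proof}

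Write $\alpha_m,\beta_m,\gamma_m,\delta_m$ for the monomials \eqref{mu-eq} of $L_1,L^{-1},L_2,L_0$, respectively. Choose a smooth nondecreasing function $\chi$ on $\R$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and put $\chi_m(\eta)=\chi(\eta d-m)$. For integers $m$ and $J$ we have
\begin{equation}\label{chi-eq}
\int_\R\chi_m'=1,\qquad
\int_{-\infty}^{J/d}\chi_m'=\begin{cases}1,&m\le J,\\ 0,&m>J.\end{cases}
\end{equation}
Define
\begin{equation}\label{g-eq}
\wt g_j=\sum_{m\in j+d\Z}\chi_m'(\eta)\,\beta_m\,\dbar\eta .
\end{equation}
The sum is locally finite. It is a form with values in $L^{-1}$, by \eqref{shift-eq} and the identity $\chi_m(\eta+1)=\chi_{m-d}(\eta)$. By Lemma \ref{fourier-lem}(i) it represents $g_j$. We use these representatives from now on.

\subsection{Double products}

Put $\Phi_l(\bx)=f_{\bc,l}(\bx)\,q^{Q_\bd(\bx)/2}$. For fixed $l$ we identify an integer triple $(i,j,k)$ of sum $l$ with the point $\bx$ such that $\phi_l(\bx-\bv)=(i,j,k)$. Explicitly,
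\begin{equation}\label{x-eq}
x_1=v_1+\frac{i}{d_1}-\frac{l}{d_0},\qquad x_2=v_2+\frac{l}{d_0}-\frac{k}{d_2}.
\end{equation}
The function $\Phi_l$ vanishes away from these points. Fixing $k$ selects a horizontal line, and fixing $i$ selects a vertical one.

\begin{lem}\label{monomial-lem}
With this identification, $c_{ijk}\,\alpha_i\beta_j\gamma_k=\Phi_l(\bx)\,\delta_l$.
\end{lem}

\begin{proof}
Let $P$ be the symmetric bilinear form on $\Q^3$ with
$$P(\bn,\bn)=\frac{n_1^2}{d_1}-\frac{n_2^2}{d}+\frac{n_3^2}{d_2}-\frac{(n_1+n_2+n_3)^2}{d_0}.$$
The vector $\bd$ lies in the kernel of $P$, and $P(\phi(\bx),\phi(\by))=\bx\cdot\by$ by \eqref{Q-eq}. The parameters $r$ of $L_1,L^{-1},L_2$ are the coordinates of $\phi(\bv)$, and the parameters $s$ are those of $\phi(\bw)$. Both vectors have coordinate sum zero. So for $\bn=(i,j,k)$ the definition \eqref{mu-eq} gives
$$\alpha_i\beta_j\gamma_k/\delta_l=q^{P(\bn+\phi(\bv),\,\bn+\phi(\bv))/2}\;\ee\bigl(P(\bn,\phi(\bw))\bigr).$$
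Since $\bn\equiv\phi(\bx-\bv)$ modulo $\Q\bd$, the right-hand side is $q^{Q_\bd(\bx)/2}\,\ee((\bx-\bv)\cdot\bw)$.
\end{proof}

\begin{lem}\label{double-lem}
The function $\bc$ is a Massey system on $E$ if and only if every $\Phi_l$ has sum zero over each horizontal and each vertical line. In that case, for every integer $J$, on the circle $\eta=J/d$ we have
\begin{equation}\label{partial-eq}
[t_k]_p=\sum_{\substack{i+j=p\\ j\le J}}c_{ijk}\,\alpha_i\beta_j,\qquad
[u_i]_p=\sum_{\substack{j+k=p\\ j\le J}}c_{ijk}\,\beta_j\gamma_k ,
\end{equation}
where the summation indices are integers.
\end{lem}

\begin{proof}
Fix $k\in\Z$ and put $M=L_1\otimes L^{-1}$. By \eqref{g-eq}, the first equation in \eqref{tu-eq} reads $\dbar t_k=\psi\,\dbar\eta$, where
$$\psi=\sum_{i,j\in\Z}c_{ijk}\,\chi_j'(\eta)\,\alpha_i\beta_j,\qquad
\wh\psi_p(\eta)=\sum_{i+j=p}\frac{c_{ijk}\,\alpha_i\beta_j}{\mu^M_p}\,\chi_j'(\eta).$$
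The fractions in the last sum are constants. By Lemma \ref{monomial-lem}, up to a common nonzero factor they are the values of $\Phi_{p+k}$ on the horizontal line selected by $k$. In particular they are absolutely summable, and we may integrate term by term.

By \eqref{chi-eq} and Lemma \ref{fourier-lem}(i), all the $t_k$ exist if and only if all these horizontal sums vanish. By \eqref{chi-eq} and Lemma \ref{fourier-lem}(ii), they then satisfy \eqref{partial-eq}. The argument for $u_i$ is the same, with $M=L^{-1}\otimes L_2$ and vertical lines.
\end{proof}

\subsection{Triple product}

\begin{lem}\label{triple-lem}
If $\bc$ is a Massey system on $E$, then $MP(\bc)_l=\Theta_{Q_\bd,f_{\bc,l}}$ for all $l$.
\end{lem}

\begin{proof}
Fix $l\in\Z$ and work on the circle $\eta=J/d$, where
$$J=\lfloor d_1v_1-d_2v_2-dl/d_0\rfloor .$$
Expanding the theta functions in \eqref{MP-eq}, we get
$$MP(\bc)=\sum_{k\in\Z}t_k\gamma_k-\sum_{i\in\Z}\alpha_iu_i .$$
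Both series converge absolutely and uniformly on the circle, since $t_k$ and $u_i$ are periodic in their indices. Comparing the $l$-th Fourier terms gives
$$MP(\bc)_l\,\delta_l=\sum_{k\in\Z}[t_k]_{l-k}\,\gamma_k-\sum_{i\in\Z}\alpha_i\,[u_i]_{l-i}.$$
Now substitute \eqref{partial-eq} and apply Lemma \ref{monomial-lem}. In the coordinates \eqref{x-eq},
$$j=(d_2x_2-d_1x_1)+(d_1v_1-d_2v_2-dl/d_0),$$
so the condition $j\le J$ says that $d_2x_2\le d_1x_1$. Hence
\begin{equation}\label{iterated-eq}
MP(\bc)_l=\sum_{x_2}\ \sum_{x_1:\ d_2x_2\le d_1x_1}\Phi_l(\bx)\ -\ \sum_{x_1}\ \sum_{x_2:\ d_2x_2\le d_1x_1}\Phi_l(\bx).
\end{equation}

By Lemma \ref{double-lem}, any inner sum in \eqref{iterated-eq} may be replaced by minus the sum over the rest of its line. Do this for $x_2<0$ in the first term and for $x_1\ge0$ in the second. The result is
\begin{align*}
MP(\bc)_l={}&\sum_{0\le d_2x_2\le d_1x_1}\Phi_l(\bx)-\sum_{d_1x_1<d_2x_2<0}\Phi_l(\bx)\\
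&+\sum_{0\le d_1x_1<d_2x_2}\Phi_l(\bx)-\sum_{d_2x_2\le d_1x_1<0}\Phi_l(\bx).
\end{align*}
The two regions with sign $+$ partition the quadrant $x_1,x_2\ge0$. The two regions with sign $-$ partition the quadrant $x_1,x_2<0$. So all four sums converge absolutely, and together they give $\Theta_{Q_\bd,f_{\bc,l}}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{pf1-sec}

By Lemma \ref{double-lem}, $\bc$ is a universal Massey system if and only if the horizontal and vertical sums of all the functions $f_{\bc,l}\,q^{Q_\bd/2}$ vanish for every $\tau$. By Lemma \ref{lines-lem}, this means that all the pairs $(Q_\bd,f_{\bc,l})$ are admissible. The formula for the coefficients is Lemma \ref{triple-lem}. \qed

\subsection{Proof of Theorem \ref{thm2}}

Take $\bv=\bw=0$, and let $a_1,a_2,b$ be the coefficients of $Q$. For a positive integer $n$, to be chosen below, put
$$d_1=\frac{n^2}{a_1+b},\qquad d_2=\frac{n^2}{a_2+b},\qquad d=\frac{n^2}{b}.$$
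Then $d>d_1$, $d>d_2$ and
$$d_0=\frac{n^2(b^2-a_1a_2)}{b(a_1+b)(a_2+b)}>0 .$$
Let $S\bx=(d_1x_1/n,\ d_2x_2/n)$ and $\wt f=f\circ S$. We have $b/n^2=1/d$, $a_1/n^2=1/d_1-1/d$ and $a_2/n^2=1/d_2-1/d$, so $Q\circ S=Q_\bd$. The map $S$ preserves each quadrant and the families of horizontal and vertical lines. Hence $(Q_\bd,\wt f)$ is admissible by Lemma \ref{lines-lem}, and $\Theta_{Q_\bd,\wt f}=\Theta_{Q,f}$.

Consider the linear map
$$R(i,j,k)=\Bigl(i-\frac{d_1}{d_0}(i+j+k),\ \frac{d_2}{d_0}(i+j+k)-k\Bigr).$$
It does not depend on $n$, and $R(\phi_l(\bx))/n=S\bx$ by \eqref{x-eq}. Each of the vectors
$$R(d_1,0,0)/n,\qquad R(0,d,0)/n,\qquad R(0,0,d_2)/n$$
is $n$ times a fixed rational vector. So we can choose $n$ so divisible that these three vectors are periods of $f$, that $d_1,d_2,d$ are integers, and that $f$ is supported on $\frac1n\Z^2$. With $h=\gcd(d_1,d_2,d)$, define
$$c_{ijk}=\frac1h\,f\bigl(R(i,j,k)/n\bigr),\qquad (i,j,k)\in\Z^3 .$$
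By the choice of $n$, this is a function on $\Z/d_1\Z\times\Z/d\Z\times\Z/d_2\Z$.

According to \eqref{f-eq}, $f_{\bc,l}(\bx)$ equals $\wt f(\bx)/h$ if $\phi_l(\bx)\in\Z^3$, and is zero otherwise. If $\wt f(\bx)\ne0$, then $d_1x_1$ and $d_2x_2$ are integers, so $\phi(\bx)\in\Z^3$. For such $\bx$ the condition $\phi_l(\bx)\in\Z^3$ becomes $(l/d_0)\bd\in\Z^3$, which means that $d_0/h$ divides $l$. Therefore
$$f_{\bc,l}=\begin{cases}\wt f/h,&\text{if $d_0/h$ divides $l$},\\ 0,&\text{otherwise.}\end{cases}$$
All the pairs $(Q_\bd,f_{\bc,l})$ are thus admissible, and by Theorem \ref{thm1} $\bc$ is a universal Massey system. The same theorem gives $MP(\bc)_l=\Theta_{Q,f}/h$ for the $h$ residues $l\in\Z/d_0\Z$ divisible by $d_0/h$, and $MP(\bc)_l=0$ for the others. Both assertions follow. \qed

\end{document}
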